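\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\End}{End}

\title[Colored Alexander invariants]{An optimal homological representation formula of colored Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
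\subjclass[2020]{Primary 57K16, Secondary 57K14, 20F36}
\keywords{Colored Alexander invariant, Lawrence's representation, Zariski closure}

\begin{document}

\begin{abstract}
We express the $N$-th colored Alexander invariant of a closed $n$-braid through the untruncated Lawrence representations $L_{n,m}$ with $m\le (n-1)(N-1)/2$, which is half of the range in Ito's formula. For all $N,n\ge3$ we prove that no algebraic formula can use a smaller range. With the second parameter of $L_{n,m}$ fixed at the root of unity, even an arbitrary function of the matrices needs a range linear in $n$. This disproves an expectation of Ito.
\end{abstract}
\maketitle

\section{Introduction}

A single matrix, the reduced Burau matrix, determines the Alexander polynomial of a closed braid. The Burau representation is the first of Lawrence's representations $L_{n,m}$, which come from configurations of $m$ points in the $n$-punctured disc \cite{law}. The Alexander polynomial is the first of the colored Alexander invariants $\Phi^N$, $N\ge2$ \cite{ado,mu}. In this paper we determine how many points are needed to compute $\Phi^N$.

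Put $D=(n-1)(N-1)$. Ito \cite[Theorem 5.3]{ito} wrote $\Phi^N$ as a linear combination of the traces of the truncated Lawrence representations $l^N_{n,m}$, $0\le m\le D$, which are quotients of $L_{n,m}$ at a root of unity. Later Anghel gave models by intersection pairings and by partial traces \cite{an1,an2,an3}, and Martel and Willetts gave a quantum determinant formula \cite{mw}. For $N=2$ the $l^N_{n,m}$ are the exterior powers of the Burau representation. Ito closed his paper with the expectation that in general they can be deduced from $L_{n,1},\dots,L_{n,N-1}$. We know of no earlier lower bound for the number of points that a formula requires.

In Theorem \ref{thm:main} we show that the right number is $\lfloor D/2\rfloor$. We give a formula, valid for all links, which uses only the $L_{n,m}$ with $m\le D/2$ and needs no truncation. We then prove that it is optimal for all $N,n\ge 3$: the invariant satisfies no algebraic equation over the matrix entries of the $L_{n,m}$ with $m<\lfloor D/2\rfloor$, even if all values of both parameters and all derivatives are allowed. Finally, for each $N\ge3$ we construct $n$-braids which have identical Lawrence matrices at the root of unity for all $m\le n/C_N$, with $C_N$ a constant, and whose closures are knots with different $\Phi^N$. So Ito's expectation fails for every $N\ge3$.

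The formula is the easy part. It combines Ito's theorem with a factorization of Verma modules from \cite{mw} and with the symmetry $\lambda\mapsto-\lambda-2$, which is also proved in \cite{mw} at the level of knot invariants. The lower bounds rest on two key results. Theorem \ref{thm:dense} says that the joint Zariski closure of all truncated Lawrence representations contains the product of their special linear groups. Earlier density theorems for $L_{n,2}$ are due to Marin \cite{mar} and Stoimenow \cite{sto}. Theorem \ref{thm:kernel} produces braids which act trivially in low degree but not in all degrees. They are commutators, an idea that goes back to the work on the Burau kernel by Moody, Long--Paton and Bigelow \cite{moo,lp,big1}.

Our bound is exact for algebraic formulas. For arbitrary functions of the matrices we obtain the order of growth in $n$, but not the best constant.

\section{Quantum $\fsl_2$ representation and colored Alexander invariant}

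\subsection{Representations at a root of unity}

Fix $N\ge2$. We put $\zeta^a=\exp(\pi\sqrt{-1}\,a/N)$ and
\[ t=\zeta^2,\qquad \{a\}=\zeta^a-\zeta^{-a},\qquad [a]=\{a\}/\{1\},\qquad (y)_k=\prod_{i=0}^{k-1}(1-yt^i), \]
and we write $\binom kj_t$ for the Gaussian binomial coefficient. We use the unrolled quantum $\fsl_2$ with the conventions of \cite{cgp}. It has generators $E,F,H$ and $K=\zeta^H$, with $\Delta E=E\otimes K+1\otimes E$ and $\Delta F=F\otimes1+K^{-1}\otimes F$. The module $U(\lambda)$ has a basis $v_0,\dots,v_{N-1}$ with
\[ Hv_j=(\lambda-2j)v_j,\qquad Ev_j=v_{j-1},\qquad Fv_j=[j+1][\lambda-j]v_{j+1}. \]
It is simple for $\lambda\notin\Z$. If $\lambda,\nu,\lambda+\nu\notin\Z$, then
\begin{equation}\label{eq:cg}
U(\lambda)\otimes U(\nu)\cong\bigoplus_{a=0}^{N-1}U(\lambda+\nu-2a).
\end{equation}
The Casimir element $\Omega=\{1\}^2FE+\zeta K+\zeta^{-1}K^{-1}$ acts on $U(\lambda)$ by $\zeta^{\lambda+1}+\zeta^{-\lambda-1}$, so it separates these summands.

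The normalized braiding $U(\lambda)\otimes U(\nu)\to U(\nu)\otimes U(\lambda)$ is
\begin{equation}\label{eq:univ}
\sR=\zeta^{-\lambda\nu/2}\,\mathrm{flip}\circ\zeta^{H\otimes H/2}\sum_{l=0}^{N-1}\zeta^{\binom l2}\frac{\{1\}^l}{[l]!}E^l\otimes F^l .
\end{equation}
The inverse of the sum is obtained by replacing $\zeta^{\binom l2}$ with $(-1)^l\zeta^{-\binom l2}$. With $s_1=\zeta^\lambda$ and $s_2=\zeta^\nu$ we have
\begin{equation}\label{eq:R}
\sR(v_i\otimes v_j)=\sum_{l=0}^i s_1^{-j-l}s_2^{2l-i}\,t^{(i-l)(j+l)-jl}\binom{j+l}{l}_t(s_2^{-2}t^j)_l\;v_{j+l}\otimes v_{i-l}.
\end{equation}

From now on $\lambda\in\C\setminus\Q$, $s=\zeta^\lambda$ and $x=s^{-2}$. Thus $x$ is not a root of unity. The \emph{degree} of $v_{j_1}\otimes\dots\otimes v_{j_n}$ is $j_1+\dots+j_n$. Let $X_{n,m}$ be the degree $m$ part of $U(\lambda)^{\otimes n}$, and let $Y_{n,m}=Y_{n,m}(\lambda)=X_{n,m}\cap\ker E$. The braid group $B_n$ acts on both through $\sR$. With $D=D_n=(n-1)(N-1)$ we have
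\begin{equation}\label{eq:split}
U(\lambda)^{\otimes n}\cong\bigoplus_{m=0}^{D}Y_{n,m}\otimes U(n\lambda-2m),\qquad
Y_{n,m}|_{B_{n-1}}\cong\bigoplus_{a=0}^{N-1}Y_{n-1,m-a}.
\end{equation}
By iteration, $Y_{n,m}$ is a direct sum of lines $\ell_\ba$, indexed by the $\ba\in\{0,\dots,N-1\}^{n-1}$ with sum $m$. Let $\theta_r$ be the full twist of the first $r$ strands. On $\ell_\ba$,
\begin{equation}\label{eq:eig}
\sigma_1=\mu_{a_1},\quad\text{where }\mu_a=(-x)^at^{\binom a2};\qquad
\theta_r=x^{rk}t^{k(k-1)},\quad\text{where }k=a_1+\dots+a_{r-1}.
\end{equation}
The first formula follows by applying \eqref{eq:R} to the highest weight vector $\sum_j(-s)^jt^{-\binom j2}v_{a-j}\otimes v_j$. The second holds because the ribbon twist of $U(\nu)$ is $\zeta^{\nu(\nu+2-2N)/2}$.

Let $e\colon B_n\to\Z$ be the exponent sum, and put $\delta_{n,m}=\dim Y_{n,m}$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
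\item[(i)] $Y_{n,D-m}(\lambda)$ is isomorphic to the tensor product of $Y_{n,m}(-\lambda-2)$ with the character $(x/t)^{(N-1)e}$.
\item[(ii)] For $n\ge3$, the number $\delta_{n,m}=\delta_{n,D-m}$ is strictly increasing in $m$ for $0\le m\le D/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The automorphism $E\leftrightarrow F$, $H\mapsto -H$ reverses the coproduct and exchanges the two legs of the $R$-matrix. It turns $U(\lambda)$ into $U(\lambda^*)$, where $\lambda^*=2N-2-\lambda$. After reversing the order of the factors we get a linear isomorphism $U(\lambda)^{\otimes n}\to U(\lambda^*)^{\otimes n}$ which carries $\sigma_i$ to $c\,\sigma_{n-i}$, where $c=\zeta^{(\lambda^{*2}-\lambda^2)/2}=(x/t)^{N-1}$. It sends the isotypic component of $U(n\lambda-2D+2m)$ to that of $U(n\lambda^*-2m)$. The automorphism $\sigma_i\mapsto\sigma_{n-i}$ is inner, and $\zeta^{\lambda^*}=\zeta^{-\lambda-2}$. This proves (i).

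(ii) This is clear for $n=3$. For $n>3$ we have $\delta_{n,m}-\delta_{n,m-1}=\delta_{n-1,m}-\delta_{n-1,m-N}$. If $1\le m\le D_n/2$, then $m\le D_{n-1}$, and $m$ is strictly closer to $D_{n-1}/2$ than $m-N$ is. So the difference is positive by induction.
\end{proof}

\subsection{Colored Alexander invariant}

For $\beta\in B_n$, the colored Alexander invariant of the closure $\widehat\beta$, with all components colored by $\lambda$, is defined by
\[ \Phi^N_{\widehat\beta}(\lambda)\,\mathrm{id}=s^{(N-1)e(\beta)}\tr_{2,\dots,n}\bigl((\mathrm{id}\otimes (K^{1-N})^{\otimes(n-1)})\,\beta\bigr)\in\End U(\lambda). \]
It is a Laurent polynomial in $s$, so it is determined by its values at $\lambda\notin\Q$. The modified trace of \cite{cgp} is cyclic and compatible with this partial trace, and the modified dimension of $U(\nu)$ is a constant times $\{\nu+1\}/\{N\nu\}$. Hence \eqref{eq:split} gives
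\begin{equation}\label{eq:ito}
\Phi^N_{\widehat\beta}(\lambda)=s^{(N-1)e(\beta)}\frac{\{N\lambda\}}{\{\lambda+1\}\{Nn\lambda\}}\sum_{m=0}^D\{n\lambda+1-2m\}\tr(\beta|Y_{n,m}).
\end{equation}
Since $Y_{n,m}$ is the truncated Lawrence representation $l^N_{n,m}$ \cite[Theorem 4.2]{ito}, this is Ito's formula. (The index $i+(N-1)j$ in \cite[Theorem 5.3]{ito} should be read as $i+Nj$, as in the example that follows it.)

\section{Homological representations}

Lawrence's representation $L_{n,m}$ is the action of $B_n$ on a submodule of the $m$-th locally finite homology of a $\Z^2$-covering of the configuration space of $m$ points in the $n$-punctured disc. This submodule is free of rank $\binom{n+m-2}{m}$ over $\Z[x^{\pm1},d^{\pm1}]$. We follow the conventions of \cite[Section 3]{ito}, and we need only the following known facts.

\begin{enumerate}
\item[(L1)] Let $V$ be the Verma module with basis $v_0,v_1,\dots$. The group $B_n$ acts on $V^{\otimes n}$ by \eqref{eq:R}, with $s_1=s_2=s$ and $t$ regarded as indeterminates. Over the field of fractions, the degree $m$ part $V_{n,m}$ is isomorphic to $\bigoplus_{j\le m}L_{n,j}$ at $x=s^{-2}$, $d=-t$. The summand $L_{n,m}$ is the kernel of $E$. See \cite[Theorem 6.1]{koh} and \cite[Lemma 13]{jk}.
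\item[(L2)] The joint eigenvalues of $\theta_2,\dots,\theta_n$ on $L_{n,m}$ are the tuples $(x^{rk_r}d^{k_r(k_r-1)})_r$ with $0\le k_2\le\dots\le k_n=m$. This follows from (L1) in the same way as \eqref{eq:eig}. Being an identity of characters, it holds at all complex values of $x$ and $d$.
\item[(L3)] The trace of $L_{n,m}(\beta^{-1})$ is obtained from that of $L_{n,m}(\beta)$ by inverting $x$ and $d$. Indeed, for generic parameters $L_{n,m}$ preserves the nondegenerate sesquilinear intersection form; see \cite[Section 4]{big3}.
\end{enumerate}

We define Laurent polynomials $\tau_m(\beta;x)$ by
\begin{equation}\label{eq:tau}
\sum_{m\ge0}\tau_m(\beta;x)u^m=\det\bigl(I-u^NL_{n,1}(\beta)|_{x\mapsto x^N}\bigr)\sum_{m\ge0}\tr L_{n,m}(\beta)|_{d=-\zeta^2}\,u^m .
\end{equation}
Note that $\tau_m$ involves only the $L_{n,j}$ with $j\le m$.

\begin{proposition}\label{prop:tau}
$\tau_m(\beta;\zeta^{-2\lambda})=\tr(\beta|Y_{n,m}(\lambda))$.
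\end{proposition}

\begin{proof}
At $t=\zeta^2$, filter $V^{\otimes n}$ by giving $v_{j_1}\otimes\dots\otimes v_{j_n}$ the level $\sum_r\lfloor j_r/N\rfloor$. Martel and Willetts \cite[Section 2.3]{mw} show that this filtration is $B_n$-invariant. They also show that $v_{i+Nj}\mapsto v_i\otimes v_j$ identifies the associated graded representation with $U(\lambda)^{\otimes n}\otimes\mathrm{Sym}(V_{n,1}|_{s\mapsto s^N})$. Taking graded traces and using (L1), we get
\[ \frac{\sum_m\tr L_{n,m}(\beta)\,u^m}{1-u}=\frac{\sum_m\tr(\beta|X_{n,m})\,u^m}{(1-u^N)\det(I-u^NL_{n,1}(\beta)|_{x\mapsto x^N})}. \]
By \eqref{eq:split}, the numerator on the right is $\frac{1-u^N}{1-u}\sum_m\tr(\beta|Y_{n,m})u^m$.
\end{proof}

\section{Zariski closure of truncated Lawrence's representations}

\begin{lemma}\label{lem:irr}
For $0\le m\le D$ the representation $Y_{n,m}$ is irreducible.
\end{lemma}

\begin{proof}
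By \eqref{eq:eig} the twists separate the lines $\ell_\ba$, so an invariant subspace is a sum of such lines. Fix $2\le i\le n-1$ and all entries of $\ba$ except $a_{i-1}$ and $a_i$, and put $l=a_{i-1}+a_i$. The corresponding lines span a copy of the space $Z$ of highest weight vectors of degree $l$ in $U(\nu)\otimes U(\lambda)\otimes U(\lambda)$, where $U(\nu)$ is a summand of the first $i-1$ factors.

Let $\Omega_{12}$ and $\Omega_{23}$ be the Casimir operators of the first two and of the last two of these three factors. Both have simple spectrum on $Z$. The first is diagonal in the lines $\ell_\ba$, and the second is a polynomial in $\sigma_i$. Any two indices $\ba$ are connected by changes of adjacent pairs of entries. So it suffices to prove that $Z$ is irreducible under $\Omega_{12}$ and $\Omega_{23}$.

We use a basis in which both are bidiagonal, as for Leonard pairs \cite{ter}. For $w\in Z$, let $w_j\in U(\nu)\otimes U(\lambda)$ be the coefficient of $v_j$ in the middle factor. The equation $Ew=0$ reads
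\[ w_{j+1}=-(st^{-j}E\otimes1+1\otimes K^{-1}E)w_j. \]
So $w\mapsto w_0$ is injective, and by counting dimensions it identifies $Z$ with the degree $l$ part of $U(\nu)\otimes U(\lambda)$. From
\begin{equation}\label{eq:FE}
\Delta(FE)=FE\otimes K+F\otimes E+K^{-1}E\otimes FK+K^{-1}\otimes FE
\end{equation}
we find that in this model
\[ \Omega_{12}=(\text{diagonal})-\{1\}^2F\otimes K^{-1}E,\qquad \Omega_{23}=(\text{diagonal})-\{1\}^2E\otimes FK. \]
Hence the basis vector $z=v_{l-j}\otimes v_j$ with the largest $j$ is an eigenvector of $\Omega_{23}$ and a cyclic vector for $\Omega_{12}$.

The anti-involution which fixes $H$ and exchanges $E$ with $FK$ respects the coproduct and fixes $\Omega$. It is the adjoint for a nondegenerate symmetric form on each factor, and hence on the tensor product. The form is nondegenerate on $Z$, which is a joint eigenspace of the total $H$ and $\Omega$. The operators $\Omega_{12}$ and $\Omega_{23}$ are self-adjoint with simple spectrum. Therefore an invariant subspace $W\subset Z$ has the invariant complement $W^\perp$, and $z$ lies in one of the two. That one is all of $Z$.
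\end{proof}

We use the following classical fact \cite[Chapter 1]{katz}. If an irreducible complex Lie subalgebra of $\mathfrak{gl}(Y)$ contains a nilpotent element of rank one, then its derived algebra is $\fsl(Y)$ or $\mathfrak{sp}(Y)$.

\begin{theorem}\label{thm:dense}
Let $N,n\ge3$ and $\lambda\notin\Q$. The Zariski closure of the image of $B_n$ in $\prod_{m=0}^D\GL(Y_{n,m})$ contains $\prod_{m=0}^D\SL(Y_{n,m})$.
\end{theorem}

\begin{proof}
Let $\fg$ be the Lie algebra of the closure. Let $h_i$ act by $a$ on the $\mu_a$-eigenspace of $\sigma_i$. Since $\sigma_i^{2N}=x^{2Nh_i}$ and $x$ is not a root of unity, we have $h_i\in\fg$. As $\sigma_i$ is a polynomial in $h_i$, Lemma \ref{lem:irr} shows that $\fg$ is irreducible on each $Y_{n,m}$. In particular $\fg$ is reductive. We argue by induction on $n$.

First we show that the image $\mathfrak h$ of $\fg$ in $\mathfrak{gl}(Y_{n,m})$ contains $\fsl(Y_{n,m})$. By Lemma \ref{lem:dual} we may assume $1\le m\le D/2$.

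Let $n=3$. Then $m\le N-1$, and $h_1$ has the simple eigenvalues $0,\dots,m$, with eigenlines $\ell_0,\dots,\ell_m$. Grade $\mathfrak h$ by $\mathrm{ad}\,h_1$. The part of positive degree generates $Y_{3,m}$ from $\ell_0$, so the part $\mathfrak h_1$ of degree one is nonzero. Conjugation by $\sigma_1$ preserves $\mathfrak h_1$ and multiplies $\mathrm{Hom}(\ell_a,\ell_{a+1})$ by $-xt^a$. These numbers are distinct, so $\mathfrak h$ contains a nilpotent element of rank one. Suppose that $m\ge2$ and that the derived algebra is symplectic. Then $\sigma_1$, which normalizes it, is a similitude. Comparing powers of $x$ gives $\mu_0\mu_m=\mu_1\mu_{m-1}$. This says $t^{m-1}=1$, which is false.

Let $n\ge4$. By induction, $\mathfrak h$ contains the special linear algebra of each summand $Y_{n-1,j}$, $m-N<j\le m$, acting by zero on the other summands. If $(n,m)\ne(4,1)$, one of the summands has dimension at least three. Then $\mathfrak h$ contains a nilpotent element of rank one, and $Y_{n,m}$ is not self-dual under the derived algebra. If $(n,m)=(4,1)$, one summand has dimension two and $\dim Y_{4,1}=3$ is odd. In both cases $\mathfrak h\supset\fsl(Y_{n,m})$.

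It remains to show that no simple ideal of $\fg$ acts nontrivially on both $Y_{n,m}$ and $Y_{n,m'}$ with $m<m'$. Such an ideal gives a $B_n$-equivariant isomorphism of Lie algebras $\fsl(Y_{n,m})\cong\fsl(Y_{n,m'})$. So $Y_{n,m'}$ is isomorphic to $\chi\otimes Y_{n,m}$ or $\chi\otimes Y_{n,m}^*$ for a character $\chi$. By Lemma \ref{lem:dual}(ii), $m'=D-m$.

Put $p=\min(m,N-1)\ge1$. The eigenvalues of $\sigma_1$ are $\mu_0,\dots,\mu_p$ on $Y_{n,m}$ and $\mu_{N-1-p},\dots,\mu_{N-1}$ on $Y_{n,m'}$. Order eigenvalues by increasing powers of $x$. The ratio of the last to the one before it is
\[ -xt^{N-2}\ \text{ on }Y_{n,m'},\qquad -x\ \text{ on }\chi\otimes Y_{n,m}^*,\qquad -xt^{p-1}\ \text{ on }\chi\otimes Y_{n,m}. \]
Since $N\ge3$, the dual case is impossible. In the other case $p=N-1$, so $\chi(\sigma_1)=1$ and $\chi$ is trivial. Then the eigenvalue of $\theta_n$ gives $m=m'$, a contradiction.
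\end{proof}

\section{Braids acting trivially in low degree}

In this section $N\ge3$ and $s$ is transcendental, so that we may regard $s$ as a variable.

\subsection{Marked braids}

We read braids from bottom to top. A \emph{marked braid} is a braid with a positive integer \emph{width} on each strand, a marked position at the bottom (the \emph{input}), and a marked position at the top (the \emph{output}). A \emph{coloring} assigns to each strand of width $w$ one of the modules $U(w\lambda-2j)$, $0\le j\le D_w$, that occur in $U(\lambda)^{\otimes w}$. It is \emph{standard} if every $j$ is $0$.

Let $v_k^{(i)}$ be the tensor with $v_k$ in position $i$ and $v_0$ elsewhere.

\begin{definition}
Let $\gamma$ be a colored marked braid with input $i$ and output $j$. Let $\nu$ and $\nu'$ be the sums of the highest weights to the left of the input and of the output. The \emph{amplitude} $A(\gamma)$ is the sequence
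\[ A_k(\gamma)=\zeta^{k(\nu+\nu')}\cdot\bigl(\text{coefficient of }v_k^{(j)}\text{ in }\gamma v_k^{(i)}\bigr),\qquad 0\le k<N. \]
A marked braid is \emph{admissible} if the strands at both marks have width one and $A_1(\gamma)\ne0$ for some coloring.
\end{definition}

Our aim is an admissible marked braid whose standard amplitude is $(1,0,\dots,0)$.

All our sequences $f=(f_k)_{0\le k<N}$ have $f_0=1$. We write $fg$ for the termwise product, and we put
\[ (f*g)_k=\sum_{i+j=k}\binom ki_tf_ig_j,\qquad \underline y_k=y^k,\qquad P_k=(x)_k,\qquad S_k=(-1)^kt^{\binom k2}. \]
Then $\underline y(f*g)=\underline yf*\underline yg$ and $S^{2N}=1$. There are three operations on marked braids.

\emph{Moving the marks.} By \eqref{eq:R}, $\sR(v_0\otimes v_k)=s_1^{-k}v_k\otimes v_0$. Moreover $v_0\otimes v_k$ occurs in $\sR(v_i\otimes v_j)$ only for $(i,j)=(k,0)$, where its coefficient is $s_2^{-k}$. So by adding crossings at the bottom and at the top we can move the marks to any positions without changing the amplitude.

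\emph{Series connection.} Suppose that the output of $\gamma$ and the input of $\gamma'$ have the same color. Move both inputs to the first position and both outputs to the last. Apply $\gamma$ and then $\gamma'$, placed so that they overlap only in the output of $\gamma$ and the input of $\gamma'$. The result has amplitude $A(\gamma)A(\gamma')$. It is admissible if $\gamma$ and $\gamma'$ are.

\emph{Parallel connection.} Suppose that all four marks have width one. Move both marks of $\gamma\in B_p$ to the last position and both marks of $\gamma'$ to the first. Put the two braids side by side and form $\sigma_p(\gamma\otimes\gamma')\sigma_p$, with both marks at $p$. Let $y=\zeta^{-2\nu}$, where $\nu$ is the sum of the first $p-1$ highest weights of $\gamma$. By \eqref{eq:R}, for $i+j=k$ the coefficients of $\sR$ along $v_k\otimes v_0\to v_i\otimes v_j\to v_k\otimes v_0$ have the product $\binom ki_tx^jP_iP_k/P_j$. The braid $\gamma\otimes\gamma'$ contributes $y^iA_i(\gamma)A_j(\gamma')$, and the normalization contributes $y^{-k}$. So the amplitude is
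\begin{equation}\label{eq:par}
P\cdot\bigl(PA(\gamma)*\ux\,\underline y^{-1}P^{-1}A(\gamma')\bigr).
\end{equation}

We also need some two-strand braids, with the standard coloring. For widths one, \eqref{eq:R} and the inverse of \eqref{eq:univ} give
\begin{equation}\label{eq:basic}
A(\sigma_1)=P\quad(\text{both marks at }1),\qquad A(\sigma_1^{-1})=\ux^{-2}S^{-1}P\quad(\text{both marks at }2).
\end{equation}
Let $A^{w,r}$ be the amplitude of $\sigma_1^{2r}$ with both widths $w$, input $1$ and output $2$. Moving the output shows that $A_k^{w,1}=(x^w)_k$. Put $y=x^w$. On the degree $k$ part of $U(w\lambda)^{\otimes2}$, the operator $\Omega$ is tridiagonal by \eqref{eq:FE}, with eigenvalues $\Omega_j=y\zeta^{2j-1}+y^{-1}\zeta^{1-2j}$ for $0\le j\le k$. Write $\sigma_1^{2r}$ as a polynomial of degree at most $k$ in $\Omega$ by Lagrange interpolation. Only $\Omega^k$ contributes to the corner entry, so
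\begin{equation}\label{eq:spiral}
A_k^{w,r}=\kappa\sum_{j=0}^k\frac{y^{2jr}t^{j(j-1)r}}{\prod_{i\ne j}(\Omega_j-\Omega_i)},
\end{equation}
where $\kappa\neq0$ does not depend on $r$. In particular $A_1^{w,r}\ne0$ for $r\ne0$.

Let $\cF$ be the set of sequences $\ux^iP^bA(\gamma)$, where $i,b\in\Z$, the marked braid $\gamma$ is admissible, and the coloring is standard.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(i)] $\cF$ is closed under products. It contains $\ux^{\pm1}$, $P^{\pm1}$ and $S$, and it contains $A^{w,1}$ and $A^{w,1}A^{w,r}$ for all $w\ge1$ and $r\ne0$.
\item[(ii)] If $f,g\in\cF$, then $P^bf*P^bg\in\cF$ for all sufficiently large $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Series connection gives products, and \eqref{eq:basic} then gives $S$. Take the crossings $\sigma_1$ of widths $(1,w)$ and $(w,1)$, with both marks at $1$. By \eqref{eq:R}, their series connection has amplitude $PA^{w,1}$. Inserting $\sigma_1^{2r}$ between them gives $PA^{w,1}A^{w,r}$. Both marked braids are admissible.

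(ii) Write $f=\ux^iP^{b_1}A(\gamma)$ and $g=\ux^{i'}P^{b_2}A(\gamma')$, and let $w$ be the total width of $\gamma$. Write $b+b_1-1=l+l'$, with $2N\mid l$ and $0\le l'<2N$. Using the marked crossings in \eqref{eq:basic}, connect $\gamma$ in series with $l$ copies of $\sigma_1^{-1}$ and $l'$ copies of $\sigma_1$, and connect $\gamma'$ with $b+b_2+1$ copies of $\sigma_1$. On the right of the first braid add a straight strand of width
\[ c=l-l'+2-w+i-i', \]
which is at least $2$ for large $b$. Whatever its color, this strand does not change the amplitude.

Now connect the two braids in parallel. For the standard coloring $y=x^{w-1+l+l'+c}$, and \eqref{eq:par} equals $\ux^{-2l-i}P\cdot(P^bf*P^bg)$.

It remains to check admissibility. Color the second braid so that its $A_1$ is nonzero. Changing the color of the added strand from $U(c\lambda)$ to $U(c\lambda-2)$ multiplies $y$ by $t^2\ne1$, and so it changes the term $k=1$ of \eqref{eq:par}. That term is therefore nonzero for one of the two colorings.
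\end{proof}

\begin{lemma}\label{lem:sum}
For each $1\le k<N$ there is a nonempty finite family $h^{(i)}\in\cF$ with $\sum_ih^{(i)}_k=0$.
\end{lemma}

\begin{proof}
If $S_k\ne1$, take $S,S^2,\dots,S^{2N}$. This settles all $k$ when $N$ is a prime power. Assume now that $S_k=1$, so that $k\ge2$ and $N\mid k(k-1)$. Suppose that no such sum vanishes. The quotients of these sums form a set $\Sigma\subset\Q(\zeta)(s)\setminus\{0\}$ which is closed under addition, multiplication and division.

We first find a point at which all of $\Sigma$ is nonnegative. The Krivine--Kadison--Dubois theorem \cite[Section 5.4]{marsh} implies the following. If $T$ is a subsemiring of a commutative ring $\mathcal O$ with $\Q_{\ge0}\subset T$, $-1\notin T$ and $\mathcal O=\Z+T$, then some ring homomorphism $\phi\colon\mathcal O\to\mathbb R$ is nonnegative on $T$.

Let $T\subset\Sigma\cup\{0\}$ be generated by $\Q_{\ge0}$ and the elements $(1+a)^{-1}$, $a\in\Sigma$, and let $\mathcal O=T-T$. Since $1-(1+a)^{-1}=(1+a^{-1})^{-1}\in T$, we have $\mathcal O=\Z+T$. So $\phi$ exists, and it sends each $(1+a)^{-1}$ into $[0,1]$. Extend $\phi$ to a place of $\Q(\zeta)(s)$ with values in $\C\cup\{\infty\}$. Then
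\[ \phi(\Sigma)\subset[0,\infty]. \]
Such a place is an embedding of $\Q(\zeta)$ in $\C$, followed by evaluation of $s$ at a point of $\C\cup\{\infty\}$. Put $y=x^k\in\Sigma$. We exclude every value of $\phi(y)$. In the first two cases we write $t$ also for the primitive $N$-th root of unity $\phi(t)$.

\emph{Case 1: $\phi(y)\ne0,1,\infty$.} We have $(y^w)_k=A_k^{kw,1}\in\Sigma$ for all $w\ge1$. So the polynomial $(z)_k$ is real at infinitely many real $z$, and it has real coefficients. Its roots are $1,t^{-1},\dots,t^{1-k}$. They include $t^{-1}$ but not $t$, a contradiction.

\emph{Case 2: $\phi(y)=0$ or $\infty$.} Put $P'=P$ or $P'=\ux^{-1}P$ respectively. If $2N\mid b$, all terms of $P'^b$ have value $1$ under $\phi$. By Lemma \ref{lem:F}(ii), the finite-valued sequences in $\phi(\cF)$ are therefore closed under $*$. So they include the $r$-th convolution power of $(1,\dots,1)$ for each $r\ge1$. Its $k$-th term is $(t)_k$ times the coefficient of $u^k$ in
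\[ \Bigl(\sum_{j<N}\frac{u^j}{(t)_j}\Bigr)^r\equiv\exp\Bigl(r\sum_{0<j<N}\frac{u^j}{j(1-t^j)}\Bigr)\pmod{u^N}. \]
This is a polynomial in $r$, and it must have real coefficients. Its linear coefficient is $(t)_{k-1}/k\ne0$. But $\overline{(t)_{k-1}}=-S_k^{-1}(t)_{k-1}=-(t)_{k-1}$, a contradiction.

\emph{Case 3: $\phi(y)=1$.} Take $w=k$ in \eqref{eq:spiral}. We claim that the sum there has a finite value $b_r\in\Q(\zeta)$ at $y=1$, and that for some $r_0$ the function $l\mapsto b_{r_0+Nl}$ is affine and nonconstant. This gives a contradiction: $\phi(A_k^{k,r_0+Nl}/A_k^{k,r_0-Nl})$ then tends to $-1$ as $l\to\infty$, although these quotients lie in $\Sigma$.

The claim does not involve $\phi$, so we may check it with $\zeta=e^{\pi\sqrt{-1}/N}$. Put $y=e^{\sqrt{-1}\varepsilon}$ and $\alpha_j=(2j-1)\pi/N$, so that $\Omega_j=2\cos(\varepsilon+\alpha_j)$. At $\varepsilon=0$ the coincidences $\Omega_j=\Omega_{j'}$ are given by the pair $(j,j')=(1,0)$ and the \emph{further pairs} $(j,N+1-j)$ with $N+1-k\le j\le N/2$. For each pair,
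\[ t^{j(j-1)}=t^{j'(j'-1)},\qquad \Omega_j-\Omega_{j'}=-4\sin\varepsilon\sin\alpha_j. \]
So the poles cancel, and $b_r$ is an $N$-periodic function of $r$ plus
\[ \frac{r}{2\sqrt{-1}}\,G(r),\qquad G(r)=\sum_{(j,j')}c_jt^{j(j-1)r},\qquad c_j=\frac{j-j'}{\sin\alpha_j\prod_{i\ne j,j'}(\Omega_j-\Omega_i)|_{\varepsilon=0}}. \]
We must show that $G$ is not identically zero. Clearly $c_1>0$. For a further pair, the unpaired $\Omega_i$ larger than $\Omega_j$ are those with $2\le i\le N-k$. Since $j<j'$, the number $c_j$ has sign $(-1)^{N-k}$.

If $N-k$ is even, or if there is no further pair, then $G(0)>0$. If there are at least two further pairs, two consecutive ones have different values of $t^{j(j-1)}$, since their ratio is $t^{2j}$ with $0<2j<N$. One of these values is not $1$. All terms with that value have the same sign, so $G\ne0$.

If there is exactly one further pair, then $N=2k-2$ or $N=2k-3$. In the first case $N\mid k(k-1)$ forces $k$ to be even, so $N-k$ is even. In the second case $N$ divides $4k(k-1)=(N+1)(N+3)$. This gives $N=3=k$, contrary to $k<N$.
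\end{proof}

\begin{proposition}\label{prop:null}
There is an admissible marked braid whose standard amplitude is $(1,0,\dots,0)$.
\end{proposition}

\begin{proof}
Let $\cF_k$ consist of the $f\in\cF$ with $f_j=0$ for $0<j<k$. We need $\cF_N\ne\emptyset$, and we have $\cF_1=\cF$. Let $k<N$. If $f,g\in\cF_k$ and $b$ is large, then $P^{-b}(P^bf*P^bg)$ lies in $\cF_k$ and has $k$-th term $f_k+g_k$. Given $f\in\cF_k$, combine in this way the sequences $fh^{(i)}$, with $h^{(i)}$ as in Lemma \ref{lem:sum}. The result lies in $\cF_{k+1}$.
\end{proof}

\subsection{Commutators}

Let $\Gamma_n^k$ be the group of pure $n$-braids that act trivially on $X_{n,m}$ for all $m<k$. For $n\ge3$ we call $(n,k)$ \emph{good} if some $g\in\Gamma_n^k$ is not a scalar on some $Y_{n,m}$. By Lemma \ref{lem:dual}(i) and the transcendence of $s$, we may then take $1\le m\le D/2$.

The group $\Gamma_n^k$ is normal in $B_n$. So by Theorem \ref{thm:dense} its Zariski closure in $\prod_j\GL(Y_{n,j})$ meets the factor $\SL(Y_{n,m})$ in a normal subgroup containing $[g,\SL(Y_{n,m})]$. Hence
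\begin{equation}\label{eq:big}
\overline{\Gamma_n^k}\supset\SL(Y_{n,m}),
\end{equation}
where the right side acts trivially on the other $Y_{n,j}$.

\begin{lemma}\label{lem:comm}
Suppose that $(n,k)$ and $(n',k')$ are good.
\begin{enumerate}
\item[(i)] $(n+n'-1,\,k+k'-N+1)$ is good.
\item[(ii)] If $1\le k=k'<N$, then $(n'',k+1)$ is good for some $n''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) let $\gamma$ be the trivial marked braid with one strand of width one. For (ii) let $\gamma$ be given by Proposition \ref{prop:null}. Move the input to the first position and the output to the last. Replace each strand of width $w$ by $w$ parallel strands, and add $n-1$ straight strands on the left and $n'-1$ on the right. Call the result $\tilde\gamma\in B_{n''}$.

Let $g\in\Gamma_n^k$ act on the first $n$ strands, let $h\in\Gamma_{n'}^{k'}$ act on the last $n'$, and put $h'=\tilde\gamma^{-1}h\tilde\gamma$. We show that all commutators $[g,h']$ act trivially in the required degrees, and that one of them is not a scalar on some $Y_{n'',j}$.

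The operator $g-1$ kills the basis vectors with degree less than $k$ in the first $n$ factors, and its image lies in the span of the other basis vectors. The analogous statement holds for $h-1$.

In case (i), a basis vector with degree at least $k$ in the first $n$ factors and at least $k'$ in the last $n'$ has total degree at least $k+k'-(N-1)$. In smaller degrees we therefore have $(g-1)(h-1)=(h-1)(g-1)=0$, so $[g,h]=1$.

In case (ii) only degree $k$ needs attention. There $(h-1)\tilde\gamma(g-1)$ involves just one entry of $\tilde\gamma$, the one that carries $v_k$ from the input to the output. By naturality of the braiding, this entry is a multiple of the standard amplitude $A_k(\gamma)=0$. Applying this to the inverses of $g$ and $h$, we see that $a=(h'^{-1}-1)(g^{-1}-1)$ vanishes on $X_{n'',k}$. As $k<N$, we have $X_{n'',k}=V_{n'',k}$. By (L1) and (L3), for each braid $\beta$ the trace of $(g-1)(h'-1)\beta$ is obtained from that of $\beta^{-1}a$ by inverting $x$ and $t$. So it is zero. Since $X_{n'',k}$ is semisimple by \eqref{eq:split} and Lemma \ref{lem:irr}, it follows that $(g-1)(h'-1)$ vanishes on it as well. Thus $[g,h']\in\Gamma_{n''}^{k+1}$.

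Now suppose, in either case, that every $[g,h']$ is a scalar on every $Y_{n'',j}$. The same then holds when $g$ and $h$ range over the groups $\SL(Y_{n,m})$ and $\SL(Y_{n',m'})$ given by \eqref{eq:big}. These groups are connected and the scalars have determinant one, so the commutators are trivial. Passing to the Lie algebras and to the associative algebras they generate, we find that $\End(Y_{n,m})$ commutes with $\tilde\gamma^{-1}\End(Y_{n',m'})\tilde\gamma$.

Let $Q\in\End(Y_{n,m})$ be the projection onto the summand $Y_{n-1,m-1}$, which is nonzero since $1\le m\le D_n/2$. Choose a summand $U(\nu)$ of the first $n-1$ factors with $\nu=(n-1)\lambda-2(m-1)$. On $U(\nu)\otimes U(\lambda)$ the operator $Q$ is the projection onto $U(\nu+\lambda-2)$. It vanishes in degree zero. In degree one it projects onto $v_1\otimes v_0-sv_0\otimes v_1$ along $[\nu]v_1\otimes v_0+\zeta^{-\nu}[\lambda]v_0\otimes v_1$, so it is a matrix of rank one with four nonzero entries. Define $Q'$ and $U(\nu')$ in the same way, using the last $n'-1$ factors.

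Take a coloring of $\gamma$ with $A_1(\gamma)\ne0$, and realize its colors as summands of the cables. Consider the degree one part of the tensor product of $U(\nu)$, these colors, and $U(\nu')$. It is preserved by $Q$ and by $Q''=\tilde\gamma^{-1}Q'\tilde\gamma$. Up to a nonzero scalar, $\tilde\gamma$ acts on it as the colored braid $\gamma$. Since $A_1(\gamma)\ne0$, the image of $Q''Q$ contains a vector with a nonzero coefficient of $v_1$ in the last factor. The image of $QQ''$ contains no such vector. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:kernel}
For each $N\ge3$ there is an integer $C_N$ such that $(n,M+1)$ is good whenever $M\ge1$ and $n\ge C_NM$.
\end{theorem}

\begin{proof}
The pair $(3,1)$ is good, as $\sigma_1^2$ shows. By Lemma \ref{lem:comm}(ii), $(C_N,N)$ is good for some $C_N$. By Lemma \ref{lem:comm}(i), so is $(C_N+(M-1)(C_N-1),\,N+M-1)$. A good pair $(n,k)$ stays good when $n$ is increased or $k$ is decreased.
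\end{proof}

\section{The optimal homological representation formula}

Put $m_0=\lfloor D/2\rfloor$. For large $n$ the rank of $L_{n,m_0-1}$ is much larger than $\dim Y_{n,m_0}$, so a comparison of dimensions cannot show that the two are independent. We compare the eigenvalues of the twists instead.

\begin{lemma}\label{lem:indep}
Let $N,n\ge3$, $\lambda\notin\Q$ and $Y=Y_{n,m_0}$. Let $W$ be a composition factor of $L_{n,m}$ at some point $(x',d')\in(\C^*)^2$, where $m<m_0$. In the Lie algebra of the Zariski closure of $B_n$ in $\GL(W)\times\GL(Y)$, the simple ideal that acts nontrivially on $Y$ acts trivially on $W$.
\end{lemma}

\begin{proof}
The closure is reductive. By Theorem \ref{thm:dense} the ideal is unique and isomorphic to $\fsl(Y)$. It gives a representation $\iota\colon\SL(Y)\to\GL(W)$ with $\beta\iota(g)\beta^{-1}=\iota(\beta g\beta^{-1})$. Suppose that $\iota$ is nontrivial. Let $g_r\in\SL(Y)$ be a scalar multiple of $\theta_r|_Y$. The operators $\iota(g_r)^{-1}\theta_r$ commute with each other and with $\iota(\SL(Y))$. So they act by scalars on some nontrivial irreducible $\SL(Y)$-submodule $W'\subset W$.

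Write $m_0=p(N-1)+\rho$ with $p=\lfloor(n-1)/2\rfloor$. Thus $\rho=0$ for odd $n$, and $\rho=\lfloor(N-1)/2\rfloor$ for even $n$. For each prefix $(a_1,\dots,a_p)\in\{0,\dots,N-1\}^p$, the remainder $m'=m_0-a_1-\dots-a_p$ satisfies
\begin{equation}\label{eq:rem}
\rho\le m'\le D_{n-p}-\rho .
\end{equation}
Hence we can extend the prefix to $\rho+1$ indices $\ba$ of sum $m_0$ with distinct $a_{p+1}$. Let $\cT$ be the set of the $(\rho+1)N^p$ indices so chosen. Let $\epsilon_\ba$ be the weight of $\ell_\ba$ for the diagonal torus of $\SL(Y)$. We claim that, for some weight $\omega$ and a fixed sign, all $\omega\pm\epsilon_\ba$ with $\ba\in\cT$ are weights of $W'$.

Put $\delta=\dim Y$. If $n=3$, then $\dim W\le m_0<\delta$, and $W'$ cannot exist. If $n=4$, then $\delta\ge m_0+2$ by Lemma \ref{lem:dual}(ii), so $\dim W\le\binom{m_0+1}2<\binom\delta2$. Hence $W'$ is $Y$ or $Y^*$, and the claim holds.

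Let $n\ge5$. A prefix has $\delta_{n-p,m'}\ge\delta_{n-p,\rho}\ge2\rho+1$ extensions in all. Except for the prefixes $(0,\dots,0)$ and $(N-1,\dots,N-1)$, both inequalities in \eqref{eq:rem} are strict, and there are at least $2\rho+2$ extensions. So $|\cT|\le\delta/2+1$. The weights of $W'$ include those of the adjoint representation or those of some $\bigwedge^jY$ with $0<j<\delta$. In the first case take $\omega=-\epsilon_{\mathbf b}$ for any index $\mathbf b$. In the second case we may assume $j\le\delta/2$ after dualizing, and we take for $\omega$ the sum of $j-1$ distinct $\epsilon_{\mathbf b}$ with $\mathbf b\notin\cT$. This proves the claim.

Let $\theta_r(\ba)$ be the eigenvalue \eqref{eq:eig}. By the claim there are constants $c_r\ne0$ such that $(c_r\theta_r(\ba)^{\pm1})_r$ is a joint eigenvalue of the twists on $L_{n,m}$ for every $\ba\in\cT$. So by (L2), for each $r$ there is a sequence $0\le k_2\le\dots\le k_r\le m$ with
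\[ x'^{\,ik_i}d'^{\,k_i(k_i-1)}=c_i\theta_i(\ba)^{\pm1}\qquad(2\le i\le r). \]
Let $\kappa_r(\ba)$ be the least $k_r$ in such a sequence, and put $\kappa_1=0$. Then $\kappa_r$ depends only on $a_1,\dots,a_{r-1}$, and $\kappa_r\le\kappa_{r+1}\le m$. When $a_1,\dots,a_{r-1}$ are fixed, distinct values of $a_r$ give distinct $\theta_{r+1}(\ba)$, and hence distinct $\kappa_{r+1}$. We can therefore choose $a_1,\dots,a_p$ in turn so that each raises $\kappa$ by at least $N-1$, and then choose $a_{p+1}$ so that it raises $\kappa$ by at least $\rho$. This gives $m\ge m_0$, a contradiction.
\end{proof}

Let $\mathcal A_n$ be the $\C$-algebra of functions of $\beta\in B_n$ generated by the following:
\begin{itemize}
\item $e(\beta)$, and $z^{e(\beta)}$ for all $z\in\C^*$;
\item the entries of $L_{n,m}(\beta)$ for all $m<\lfloor D/2\rfloor$, and their partial derivatives of all orders, evaluated at arbitrary points $(x,d)\in(\C^*)^2$.
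\end{itemize}

\begin{theorem}\label{thm:main}
Let $N,n\ge2$ and $D=(n-1)(N-1)$.
\begin{enumerate}
\item[(i)] For every $\beta\in B_n$, as rational functions of $\zeta^\lambda$,
\[ \Phi^N_{\widehat\beta}(\lambda)=\zeta^{-(N-1)e(\beta)}\frac{\{N\lambda\}}{\{\lambda+1\}\{Nn\lambda\}}\bigl(\Psi_\beta(\lambda)-\Psi_\beta(-\lambda-2)\bigr), \]
where
\[ \Psi_\beta(\lambda)=\zeta^{(N-1)(\lambda+1)e(\beta)}\sideset{}{'}\sum_{0\le m\le D/2}\{n\lambda+1-2m\}\,\tau_m(\beta;\zeta^{-2\lambda}). \]
Here $\tau_m$ is given by \eqref{eq:tau}, and the prime means that a term with $m=D/2$ is halved. Only the $L_{n,m}$ with $m\le\lfloor D/2\rfloor$ occur.
\item[(ii)] Let $N,n\ge3$ and $\lambda\notin\Q$. Suppose that $f_0,\dots,f_r\in\mathcal A_n$ satisfy $\sum_jf_j(\beta)\,\Phi^N_{\widehat\beta}(\lambda)^j=0$ for all $\beta\in B_n$ whose closure is a knot. Then every $f_j$ vanishes on all such $\beta$. In particular, no algebraic formula can use a smaller range than the one in \textup{(i)}.
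\item[(iii)] Let $N\ge3$, $M\ge1$ and $n\ge C_NM$. For every $\beta\in B_n$ there are infinitely many $\beta'\in B_n$, with the same permutation and exponent sum as $\beta$, such that
\[ L_{n,m}(\beta')|_{d=-\zeta^2}=L_{n,m}(\beta)|_{d=-\zeta^2}\qquad(0\le m\le M) \]
as matrices over $\Z[\zeta][x^{\pm1}]$, and such that the invariants $\Phi^N_{\widehat{\beta'}}$ are pairwise distinct.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\lambda'=-\lambda-2$. Then $\{n\lambda+1-2(D-m)\}=-\{n\lambda'+1-2m\}$. Since $x/t=\zeta^{-2(\lambda+1)}$, Lemma \ref{lem:dual}(i) gives
\[ \zeta^{(N-1)(\lambda+1)e(\beta)}\tr(\beta|Y_{n,D-m}(\lambda))=\zeta^{(N-1)(\lambda'+1)e(\beta)}\tr(\beta|Y_{n,m}(\lambda')). \]
Now pair the terms $m$ and $D-m$ in \eqref{eq:ito}, and apply Proposition \ref{prop:tau}.

(ii) The $f_j$ and $s^{(N-1)e}$ are polynomials in the entries of one finite-dimensional representation $\psi$, each of whose composition factors is a character or a representation $W$ as in Lemma \ref{lem:indep}. To obtain the derivatives, one reduces $L_{n,m}$ modulo powers of maximal ideals of $\C[x^{\pm1},d^{\pm1}]$.

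Let $G$ be the Zariski closure of the pure braid group in $\GL(\psi)\times\prod_m\GL(Y_{n,m})$. It has the same Lie algebra as the closure of $B_n$. By Theorem \ref{thm:dense}, a Levi subalgebra has a simple ideal that acts as $\fsl(Y_{n,m_0})$ on $Y_{n,m_0}$ and trivially on the other $Y_{n,m}$. By Lemma \ref{lem:indep} this ideal acts trivially on all composition factors of $\psi$, and hence on $\psi$. So $G$ contains $\SL(Y_{n,m_0})$, acting trivially on all the other factors.

Suppose that $\widehat\beta$ is a knot. By \eqref{eq:ito}, $\Phi^N(\lambda)$ extends to a regular function on $\beta G$, and the given relation holds there by density. On $\beta\SL(Y_{n,m_0})$ the $f_j$ are constant, whereas $\Phi^N(\lambda)$ takes every value, because $\{n\lambda+1-2m_0\}\ne0$. Thus $f_j(\beta)=0$ for all $j$.

(iii) Take $s$ transcendental, and put $\Gamma=\Gamma_n^{M+1}$. For $g\in\Gamma$ and $m\le M$, Proposition \ref{prop:tau} gives $\tau_m(g;x)=\tau_m(1;x)$. Taking $m=1$ and all powers of $g$, we see that $L_{n,1}(g)$ is unipotent. Then \eqref{eq:tau} shows that $\tr L_{n,m}(g)=\tr L_{n,m}(1)$ at $d=-\zeta^2$ for $m\le M$, so these matrices are unipotent too. By Kolchin's theorem, some term $\Gamma'\subset[\Gamma,\Gamma]$ of the derived series of $\Gamma$ acts trivially in all these representations.

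By Theorem \ref{thm:kernel} and \eqref{eq:big}, $\overline\Gamma$ contains a nontrivial factor $\SL(Y_{n,j})$. This group is perfect, so $\overline{\Gamma'}$ contains it as well. By \eqref{eq:ito}, $\Phi^N(\lambda)$ takes infinitely many values on $\beta\Gamma'$.
\end{proof}

\begin{example}
For $n=3$ we have $D/2=N-1$, and the determinant in \eqref{eq:tau} plays no role:
\[ \Psi_\beta(\lambda)=\zeta^{(N-1)(\lambda+1)e(\beta)}\Bigl(\sum_{m=0}^{N-2}\{3\lambda+1-2m\}\tr L_{3,m}(\beta)+\tfrac12\{3\lambda+3\}\tr L_{3,N-1}(\beta)\Bigr), \]
with $x=\zeta^{-2\lambda}$ and $d=-\zeta^2$. So for three strands $L_{3,1},\dots,L_{3,N-1}$ do suffice, as Ito expected.

For $N\ge3$ and $n\ge4$ we have $\lfloor D/2\rfloor\ge N$. By (ii), there is then no algebraic formula in terms of $L_{n,1},\dots,L_{n,N-1}$. For large $n$, apply (iii) with $M=N-1$ and $\beta=\sigma_1\cdots\sigma_{n-1}$. We get braids whose matrices $l^N_{n,1},\dots,l^N_{n,N-1}$ equal those of this braid for the unknot, and whose closures are knots with $\Phi^N\ne1$. By \eqref{eq:ito}, these matrices do not even determine the traces of the remaining $l^N_{n,m}$.
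\end{example}

Let $M_N(n)$ be the least $M$ such that $\Phi^N_{\widehat\beta}$ is a function, algebraic or not, of the matrices $L_{n,m}(\beta)|_{d=-\zeta^2}$ with $m\le M$. For $N\ge3$ and $n\ge C_N$ we have shown that
\[ n/C_N<M_N(n)\le\lfloor (n-1)(N-1)/2\rfloor. \]
The specialization of $d$ cannot be dropped here, because the two-variable representation $L_{n,2}$ is faithful \cite{big2,kra}. The upper bound is not always attained, because the Burau representation of $B_3$ is faithful. We do not know whether $M_N(n)/n$ tends to $(N-1)/2$.

\end{document}
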